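\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\sM}{\mathsf M}
\newcommand{\sk}{\mathsf k}
\newcommand{\cc}{\mathsf c}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Martingale Expansion for Recurrent Processes, Ergodic or Null}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary.}
Martingale functionals of a null recurrent Markov process have mixed normal limits whose variance is a limit in law only. The martingale expansion of \cite{Y13} needs convergence in probability, and the regenerative expansions need moments of the return time, so neither applies. We prove Edgeworth expansions for studentized martingales with no moment or regular variation condition on the return time. The anticipative term turns out to be carried by the last cycles, and it vanishes when the most recent observations are given weight one half. This yields a pivot, computed from the path of the martingale alone, which is standard normal up to an error $v^{-1+\epsilon}$, where $v$ is the expected information. The bound is uniform over ergodic and null recurrent regimes, and the exponent $-1$ cannot be improved. The results are applied to recurrent diffusions, Harris chains and nonlinear cointegrating regression.

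\medskip
\noindent{\it Keywords and phrases.}
Asymptotic expansion, martingale, mixed normal distribution, null recurrence, regeneration, Stein's method, studentization.

\section{Introduction}

Accurate tests and confidence bounds, as well as the theory of the bootstrap, rest on corrections to the normal approximation. For a martingale whose normalized quadratic variation tends to a constant, such corrections were found by Mykland \cite{My} and Yoshida \cite{Y97}. In non-ergodic statistics the quadratic variation stays random and the limit is mixed normal. Yoshida \cite{Y13} extended the martingale expansion to this situation. His formula contains, besides the classical adaptive term, an {\it anticipative} term, which records the dependence between the martingale and its random variance. The method has since been carried over to power variations \cite{PY} and Skorohod integrals \cite{NY}. In all this work the normalized quadratic variation converges in probability, and the expansion is built on its deviation from the limit.

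There is a second large class of non-ergodic models, in which no such limit exists. If the underlying Markov process is null recurrent with regularly varying return times, the normalized quadratic variation converges only in law, to a Mittag-Leffler variable \cite{DK,HL}. Without regular variation it need not converge at all. Drift estimation for null recurrent diffusions \cite{HL}, nonparametric estimation for null recurrent series \cite{KT}, and nonlinear cointegrating regression \cite{PP,WP} belong to this class. Information accumulates slowly here, like $\sqrt t$ for a random walk, so corrections matter more than in the ergodic case.

For positive recurrent processes, expansions have been obtained by the regenerative method by Malinovskii \cite{Ma}, Bertail and Cl\'emen\c con \cite{BC04,BC06} and Fukasawa \cite{Fu}. They all require moments of the return time. Fern\'andez \cite{Fe} proved first-order validity of the bootstrap for null recurrent chains. He observed that Edgeworth expansions were available only when the return time has a fourth moment, and he left their extension open. To our knowledge, no expansion of the kind has been known in the null recurrent case.

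Let us see where the difficulty lies. Cut the path into independent cycles with lengths $\tau_i$ and centered rewards $Y_i$. Let $S_k=Y_1+\dots+Y_k$, and let $N$ be the number of cycles completed by time $t$. If $\tau$ has moments, $N$ is nearly deterministic and can be linearized. If $E\tau=\infty$, it may fluctuate as much as its mean, and the characteristic function of $(\tau,Y)$ has no Taylor expansion. Nor may $N$ be treated as independent of the rewards, since this dependence contributes as much as the skewness does.

Our approach does not analyze the law of $N$ at all. The event $\{N\in\{k-1,k\}\}$ is unchanged when cycles $k$ and $k+1$ are exchanged. This gives an exact identity, which we insert into Stein's method \cite{St}. If $EY^2=1$ and $f$ is smooth, the outcome is
\[
E\Big[f\Big(\frac{S_N+\half Y_{N+1}}{\sqrt N}\Big)\Big]
=\int f\phi+\frac{EY^3}{6}\,E[N^{-1/2}]\int f'''\phi+\text{error},
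\]
with an error of roughly the size of $E[N^{-1}]$, whatever the law of $\tau$; small values of $N$ are ignored here. Thus the weight one half on the unfinished cycle removes the whole anticipative effect. Exchangeability of the completed cycles and the role of the last one are classical in the study of the bias of sample means and ratio estimators \cite{Pa,MH,GH}, where the appropriate weight is zero or one. We also show that the cycles need not be observed. It suffices to halve the weight of the recent past, measured in the clock of the quadratic variation.

As an illustration, let
\begin{equation}\label{sde}
dX_s=\{b_0(X_s)+\theta g(X_s)\}\,ds+dw_s
\end{equation}
be recurrent, with $g$ smooth and compactly supported. If $X$ behaves like a Brownian motion at infinity, the law of the studentized maximum likelihood estimator is in general at distance of order $t^{-1/4}$ from the normal law, and we find the leading term. After the reweighting the distance is $O(t^{-1/2+\epsilon})$. The same estimator has error $O(t^{-1+\epsilon})$ if $X$ is ergodic, and the statistician need not know which case holds. This correction requires no resampling and no estimate of a long-run cumulant, and it seems to be new even for ergodic processes.

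The paper is organized as follows. Section \ref{s:fun} introduces the functionals and the conditions. The expansion formulas are stated in Section \ref{s:exp} and proved in Section \ref{s:proof}. Section \ref{s:diff} treats the model (\ref{sde}) and shows that the error exponent is sharp. Section \ref{s:harris} treats Harris chains, regression with a recurrent regressor, and the statistic considered in \cite{Fe}.

\section{Functionals}\label{s:fun}

On a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},P)$, let $M$ be a real local martingale with $M_0=0$, and let $V=[M]$. A martingale in discrete time is regarded as piecewise constant. Let $0\le R_0<R_1<\cdots$ be finite stopping times and $R_{-1}=0$. For $i\ge0$, put
\[
\tau_i=R_i-R_{i-1},\qquad Y_i=M_{R_i}-M_{R_{i-1}},\qquad Q_i=V_{R_i}-V_{R_{i-1}}.
\]
The $i$th {\it cycle} is the path $s\mapsto(M,V)_{(R_{i-1}+s)\wedge R_i}-(M,V)_{R_{i-1}}$. We write $(\tau,Y,Q)$ for $(\tau_1,Y_1,Q_1)$, and
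$\varphi(\tau;\lambda,\mu)=E[e^{\ii\lambda Y+\ii\mu Q}\,|\,\tau]$.

\begin{description}
\item[{[B1]}] (i) There are independent random elements $\zeta_0,\zeta_1,\dots$, identically distributed for $i\ge1$, such that $(\tau_i,Y_i,Q_i)$ is a function of $\zeta_i$ and the $i$th cycle is a function of $(\zeta_i,\zeta_{i+1})$. These functions are the same for all $i\ge1$.

(ii) For some integer $\sk$, $P[R_0>s]\le\sk\, P[\tau_1+\dots+\tau_{\sk}>s]$ for all $s\ge0$.
\item[{[B2]}] $Q_0$ and $Q$ have moments of all orders.
\item[{[B3]}] For some $\cc>0$, $E|\varphi(\tau;\lambda,\mu)|^2\le1-\cc\,(\lambda^2\wedge1)$ whenever $|\mu|\le\cc|\lambda|$.
\end{description}

\begin{remark}\label{r:cramer}
No condition is placed on the tail of $\tau$. The dependence on $\zeta_{i+1}$ is allowed in order to accommodate the splitting of Harris chains. Condition [B3] is a conditional Cram\'er condition. If $(D,D')$ is the difference of two copies of $(Y,Q)$ that are conditionally independent given $\tau$, then $E|\varphi|^2=E\cos(\lambda D+\mu D')$. In particular, [B3] implies $2EY^2\ge ED^2\ge2\cc$. Since $1-\cos nu\le n^2(1-\cos u)$, [B3] holds as soon as there is $\epsilon>0$ with $E|\varphi|\le1-\epsilon$ for all large $|\lambda|$ and $|\mu|\le\epsilon|\lambda|$.
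\end{remark}

By [B2] and the Burkholder--Davis--Gundy inequality, the supremum $M_i^*$ of $|M-M_{R_{i-1}}|$ over the $i$th cycle has all moments. Define
\[
\gamma=\frac1{EQ}E\int_{(R_0,R_1]}(M_{s-}-M_{R_0})\,dV_s,\qquad
\kappa=\frac1{EQ}E\sum_{R_0<s\le R_1}(\Delta M_s)^3.
\]
Optional stopping and It\^o's formula give $EY_0=EY=0$ and
\begin{equation}\label{ito}
EY^2=EQ,\qquad EY^3=(3\gamma+\kappa)EQ,\qquad E[YQ]=(\gamma+\kappa)EQ.
\end{equation}
The size of the sample is measured by
\[
v_t=1+EV_t,\qquad \rho_t=E[(1+V_t)^{-1/2}].
\]
We shall see that $\rho_t$ is of exact order $v_t^{-1/2}$.

Let $\sigma(y)=\inf\{s:V_s>y\}$. Put $\sM(y)=M_{\sigma(y)-}$ for $y>0$, and $\sM(y)=0$ for $y\le0$. Fix a smooth probability density $K$ on $\R$ supported in $[1,2]$, and a small $\delta>0$. The {\it tapered martingale} is
\begin{equation}\label{taper}
\tilde M_t=\half M_t+\half\int\sM(V_t-uV_t^\delta)K(u)\,du .
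\end{equation}
An increment $dM_s$ has weight $\half$ in $\tilde M_t$ if $V_t-V_s<V_t^\delta$, and weight $1$ if $V_t-V_s\ge2V_t^\delta$. Our statistics are
\[
T_t=\frac{\tilde M_t}{\sqrt{V_t}},\qquad
\hat\kappa_t=V_t^{-3/2}\sum_{s\le t}(\Delta M_s)^3 .
\]
They depend only on the path of $M$ on $[0,t]$. Here and below, a statistic is set to zero where it is undefined.

\section{Asymptotic expansion formula}\label{s:exp}

Let $\Phi$ and $\phi$ be the standard normal distribution function and density. In this section $c_0$ is an absolute constant and $0<\delta<1/c_0$. The constant $C$ depends only on $\delta$, $K$, $\sk$, $\cc$ and bounds for the moments in [B2], unless otherwise stated. In particular, it depends neither on $t$ nor on the tail of $\tau$.

\begin{theorem}\label{t:main}
Suppose that {\rm[B1]}, {\rm[B2]} and {\rm[B3]} hold. Then, for every $t>0$,
\begin{description}
\item[(a)]
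$\displaystyle\sup_x\Big|P[T_t\le x]-\Phi(x)-\frac{\kappa\rho_t}{6}(2x^2+1)\phi(x)\Big|\le Cv_t^{-1+c_0\delta}$;
\item[(b)] for every $x_0>0$, with $C$ depending also on $x_0$,
\[
\sup_{|x|\le x_0}\Big|P\Big[T_t\le x-\frac{\hat\kappa_t}{6}(2x^2+1)\Big]-\Phi(x)\Big|\le Cv_t^{-1+c_0\delta}.
\]
\end{description}
\end{theorem}

Part (a) is the expansion of Student's statistic for independent data \cite{Ha}, with $\rho_t$ in the role of $n^{-1/2}$. If $M$ is continuous, then $\kappa=0$ and $T_t$ needs no correction.

We now describe what the taper removes. Let
\[
N=\max\{k\ge-1:R_k\le t\},\qquad U=M_t-M_{R_N},\qquad \alpha(s)=E[Y\,|\,\tau>s].
\]
For $\omega\in[0,1]$, let $T^\omega_t=(M_{R_N}+\omega U)/\sqrt{V_t}$. Thus $T^1_t=M_t/\sqrt{V_t}$ is the ordinary studentized martingale. For $\bar\alpha\in\R$, put
\[
\Delta_t=\sup_x\Big|P[T^\omega_t\le x]-\Phi(x)
-\rho_t\Big\{\frac\kappa6(2x^2+1)+\frac\gamma2-\Big(\omega-\frac12\Big)\bar\alpha\Big\}\phi(x)\Big|.
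\]

\begin{theorem}\label{t:raw}
Suppose that {\rm[B1]}, {\rm[B2]} and {\rm[B3]} hold.
\begin{description}
\item[(a)] For every $\bar\alpha$, with $C$ depending also on $\bar\alpha$,
\[
\Delta_t\le C|2\omega-1|\,E\big[|\alpha(t-R_N)-\bar\alpha|N^{-1/2};\,N\ge1\big]+Cv_t^{-1+c_0\delta}.
\]
\item[(b)] If $E\tau=\infty$ and $\alpha(s)\to\bar\alpha$ as $s\to\infty$, then $\Delta_t=o(\rho_t)$ as $t\to\infty$.
\end{description}
\end{theorem}

\begin{remark}
The constants $\kappa$ and $\gamma$ are moments of a typical cycle. The constant $\bar\alpha$ is the mean reward of a very long cycle. It is the counterpart of the anticipative symbol of \cite{Y13}: a long cycle stops the growth of the information, and the martingale is correlated with its occurrence.
\end{remark}

\section{Proof of Theorems \ref{t:main} and \ref{t:raw}}\label{s:proof}

We assume $EQ=1$. Rescaling $M$ multiplies the window $V_t^\delta$ by a constant, which has no effect on the argument. By (\ref{rho}) below, it changes the expansions only within the error term.

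\subsection{The number of cycles}

Fix $t$ and put $a=t/E[\tau\wedge t]$.

\begin{lemma}\label{l:N}
For $k\ge0$, $P[N\le k]\le C(k+1)/a$ and $P[N\ge k]\le e^{1-k/(2a)}$. Moreover, $v_t\le Ca$.
\end{lemma}
\begin{proof}
We have $t1_{\{R_{k+1}>t\}}\le\sum_{i=0}^{k+1}\tau_i\wedge t$, and $E[\tau_0\wedge t]\le\sk^2E[\tau\wedge t]$ by [B1](ii). This proves the first bound. The second follows from $P[R_k\le t]\le e(Ee^{-\tau/t})^k$ and $1-e^{-y}\ge(y\wedge1)/2$. Finally, $Q_i$ is independent of $\{R_{i-1}\le t\}$, so $EV_t\le EQ_0+\sum_{k\ge0}P[N\ge k]\le Ca$.
\end{proof}

It therefore suffices to prove the bounds with $a$ in place of $v_t$, and for large $a$. By Lemma \ref{l:N},
\begin{equation}\label{neg}
E[(N\vee1)^{-r}]\le C_ra^{-r}\quad(0<r<1),\qquad E[(N\vee1)^{-1}]\le Ca^{-1}\log a .
\end{equation}
Put $A=a^\delta$. We use three conventions, in which the absolute constant $c_0$ may be increased finitely many times.
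\begin{itemize}
\item An event is {\it negligible} if its probability is $O(a^{-p})$ for every $p$.
\item $O_*(r)$ is a quantity bounded by $CA^{c_0}r$ outside a negligible event.
\item For numbers, $x\approx y$ means $|x-y|\le CA^{c_0}/a$.
\end{itemize}
All integrands below are bounded in $L^2$ by a fixed power of $a$, so negligible events can be discarded in expectations.

By Markov's and Rosenthal's inequalities, outside a negligible event,
\begin{equation}\label{good}
\max_{0\le i\le a^2+2}(M_i^*+Q_i)\le a^{\delta^2},\qquad
\Big|\sum_{i=1}^k(\xi_i-E\xi_1)\Big|\le A\sqrt k\quad(1\le k\le a^2+2).
\end{equation}
Here $\xi_i$ is any of $Y_i$, $Y_i^2$, $Q_i$ and the sum of $(\Delta M)^3$ over the $i$th cycle. The last sequence is $1$-dependent, and we treat even and odd $i$ separately.

Let $G=\{A^4\le N\le a^2\}$ and $E_G[\,\cdot\,]=E[\,\cdot\,1_G]$. The event $\{N>a^2-1\}$ is negligible, $P[G^c]\approx0$, and $E_G[N^{-1}]\approx0$. Hence a term has expectation $\approx0$ if it is $O_*(N^{-1})$ on $G$ and $O_*(1)$ on $\{N<A^4\}$. On $G$, put
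\[
S_k=\sum_{i=1}^kY_i,\qquad Z=\frac{S_N}{\sqrt N},\qquad W=\frac1{\sqrt N}\sum_{i=1}^N(Q_i-1),
\]
and let $\rho=E_G[N^{-1/2}]$. By (\ref{good}), outside a negligible event, $|Z|,|W|\le A$ and $|V_t-N-\sqrt NW|\le2A$. Since $\sqrt N\ge A^2$,
\begin{equation}\label{V}
\sqrt{V_t/N}=1+\frac W{2\sqrt N}+O_*(N^{-1})\in[\half,2],\qquad
\hat\kappa_t=\frac{\kappa}{\sqrt N}+O_*(N^{-1}).
\end{equation}
It follows that, for each constant $c>0$,
\begin{equation}\label{rho}
E[(c+V_t)^{-1/2}]\approx\rho .
\end{equation}
Taking $\delta$ small and using (\ref{neg}) and Jensen's inequality, we get $v_t^{-1/2}\le\rho_t\le Ca^{-1/2}$. With Lemma \ref{l:N}, this shows $v_t\asymp a$ and $\rho_t\asymp v_t^{-1/2}$.

\subsection{Exchange of two cycles}

On $\{N=k\}$, a permutation of $\zeta_1,\dots,\zeta_k$ changes neither the event, nor $S_k$, $R_k$, $U$ and $V_t-V_{R_k}$. We call this property {\it exchangeability}. The next lemma adds the unfinished cycle.

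\begin{lemma}\label{l:swap}
Let $\eta_i=\eta(\zeta_i)$, $i\ge1$, be integrable, and let $\chi$ be an integrable function of $\zeta_0$. Let $h_k$ be bounded measurable functions that vanish except for finitely many $k\ge1$. Then
\begin{align}\label{swap}
E[\chi\eta_Nh_N(S_N)]&=E[\chi\eta'h_{N+1}(S_N+Y')]\\
&\quad-E\big[\chi\eta_{N+1}\{h_{N+1}(S_N+Y_{N+1})-h_N(S_{N-1}+Y_{N+1})\}\big],\nonumber
\end{align}
where $(\eta',Y')$ is an independent copy of $(\eta_1,Y_1)$.
\end{lemma}
\begin{proof}
For $k\ge1$, let $D_k=\chi\{\eta_kh_k(S_k)-\eta_{k+1}h_k(S_{k-1}+Y_{k+1})\}$, and let $D_k=0$ for $k\le0$. Exchanging $\zeta_k$ and $\zeta_{k+1}$ reverses the sign of $D_k$ and preserves the event
\[
\{N\in\{k-1,k\}\}=\{R_{k-1}\le t<R_{k+1}\}.
\]
So $D_k$ has integral zero over this event. Summing in $k$ gives $E[D_N+D_{N+1}]=0$. This is (\ref{swap}), because $\zeta_{N+2}$ is independent of $(N,\zeta_0,\dots,\zeta_{N+1})$.
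\end{proof}

A {\it test function} is a smooth $f$ with $\|f^{(j)}\|_\infty\le C_jA^{j+c_0}$ for all $j\ge0$. Write $\cN[f]=\int f\phi$. The Stein equation
\begin{equation}\label{stein}
zg(z)-g'(z)=f(z)-\cN[f]
\end{equation}
has the solution $g(z)=\int_0^1\!\int f'(uz+\sqrt{1-u^2}\,y)\phi(y)\,dy\,du$. It is again a test function, since $\|g^{(j)}\|_\infty\le\|f^{(j+1)}\|_\infty$.

\begin{lemma}\label{l:smooth}
For every test function $f$,
\begin{description}
\item[(a)] $E_G[N^{-1/2}f(Z)]\approx\rho\,\cN[f]$ and $E_G[N^{-1/2}Y_0f(Z)]\approx0$;
\item[(b)] $E_G[N^{-1/2}Wf(Z)]\approx(\gamma+\kappa)\rho\,\cN[f']$;
\item[(c)] $E_G[f(Z)+\half N^{-1/2}Uf'(Z)]\approx\cN[f]+\frac16(3\gamma+\kappa)\rho\,\cN[f''']$.
\end{description}
\end{lemma}
\begin{proof}
Let $g$ be a test function, $r\in\{0,\half\}$, $\chi\in\{1,Y_0\}$ and $\eta_i\in\{Y_i,Q_i-1\}$. Apply Lemma \ref{l:swap} with
\[
h_k(s)=k^{1/2-r}g(s/\sqrt k)\quad(1\le k\le a^2),
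\]
and $h_k=0$ otherwise. All integrands are $O_*(1)$ on $\{N<A^4\}$, so we may restrict to $G$.

By exchangeability, $\eta_N$ on the left of (\ref{swap}) may be replaced by $N^{-1}\sum_{i\le N}\eta_i$. In the first term on the right, expand in $Y'$ to second order and use $E\eta'=0$. Replacing $N+1$ by $N$ afterwards costs $O_*(N^{-1})$.

For the last term, put $s=S_N+Y_{N+1}$ and $z=s/\sqrt N=Z+O_*(N^{-1/2})$. Taylor's formula gives
\begin{align*}
h_{N+1}(s)-h_N(s)&=N^{-1/2-r}\{(\half-r)g(z)-\half zg'(z)\}+O_*(N^{-1}),\\
h_N(s)-h_N(s-Y_N)&=N^{-r}Y_Ng'(z)-\half N^{-1/2-r}Y_N^2g''(z)+O_*(N^{-1}).
\end{align*}
By exchangeability we replace $Y_N$ by $Z/\sqrt N$, and $Y_N^2$ by $N^{-1}\sum_{i\le N}Y_i^2=1+O_*(N^{-1/2})$. Then we replace $z$ by $Z$. Altogether,
\begin{align}\label{master}
E_G\Big[\chi N^{-1/2-r}g(Z)\sum_{i=1}^N\eta_i\Big]
&\approx E[\eta_1Y]\,E_G[\chi N^{-r}g'(Z)]+\half E[\eta_1Y^2]\,E_G[\chi N^{-1/2-r}g''(Z)]\nonumber\\
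&\quad-E_G\big[\chi\eta_{N+1}N^{-1/2-r}\{(\half-r)g+\half Zg'-\half g''\}(Z)\big].
\end{align}
For $r=\half$, the last two terms are $\approx0$.

Take $r=\half$, $\eta=Y$ and $g$ from (\ref{stein}). We obtain
\[
E_G[\chi N^{-1/2}f(Z)]\approx\cN[f]\,E_G[\chi N^{-1/2}].
\]
For (a), it remains to show $E_G[Y_0N^{-1/2}]\approx0$. Let $\psi(k)=(k\vee1)^{-1/2}$. Let $N^0(s)$ be the number of $k\ge1$ with $\tau_1+\dots+\tau_k\le s$, and let $\bar\psi(s)=E\psi(N^0(s))$, a nonincreasing function. Since $EY_0=0$,
\[
E[Y_0\psi(N)]=E[Y_0\{\bar\psi(t-R_0)-\bar\psi(t)\}].
\]
Now $Y_0=O_*(1)$. By [B1](ii), (\ref{neg}) and $N^0(t)\ge N$,
\[
0\le E[\bar\psi(t-R_0)-\bar\psi(t)]\le\sk\,E[\psi(N^0(t)-\sk)-\psi(N^0(t))]\approx0 .
\]
This proves (a). Part (b) follows from (\ref{master}) with $r=\half$, $\eta=Q-1$, $g=f$, together with (a) and (\ref{ito}).

For (c), take $r=0$, $\chi=1$, $\eta=Y$ and $g$ from (\ref{stein}). Differentiating (\ref{stein}) gives $f'=g+zg'-g''$ and $f'''=3g''+zg'''-g''''$. The latter implies $\cN[g'']=\cN[f''']/3$. So (\ref{master}) and (a) yield
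\[
E_G[f(Z)]-\cN[f]\approx\tfrac16EY^3\rho\,\cN[f''']-\half E_G[N^{-1/2}Y_{N+1}f'(Z)].
\]
On $\{N=k\}\in\mathcal F_t$, the variable $Z$ is $\mathcal F_t$-measurable, and $Y_{k+1}-U=M_{R_{k+1}}-M_t$ has conditional mean zero given $\mathcal F_t$. Hence
\begin{equation}\label{UY}
E_G[N^{-1/2}Y_{N+1}f'(Z)]=E_G[N^{-1/2}Uf'(Z)],
\end{equation}
and (c) follows from (\ref{ito}).
\end{proof}

\subsection{Distribution functions}

Let $H$ be an even Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Define the test function
\[
f_x(y)=\int_{-\infty}^{x-y}AH(Au)\,du .
\]
Since the Fourier transform of $\phi$ is Gaussian, uniformly in $x$,
\begin{equation}\label{fx}
\begin{aligned}
\cN[f_x]&\approx\Phi(x),&\cN[f_x']&\approx-\phi(x),\\
\cN[f_x'']&\approx-x\phi(x),\qquad&\cN[f_x''']&\approx(1-x^2)\phi(x).
\end{aligned}
\end{equation}
For $j=\lfloor k/2\rfloor$, let $\cG_k=\sigma(\zeta_0,\tau_1,\dots,\tau_j,\zeta_{j+1},\zeta_{j+2},\dots)$. Then $\{N=k\}\in\cG_k$. Given $\cG_k$, the vectors $(Y_i,Q_i)$, $1\le i\le j$, are independent with characteristic functions $\varphi(\tau_i;\cdot)$.

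Call $B$ a {\it boundary term} if $B=O_*(1)$ on $G$, $\|B1_G\|_2$ is bounded by a power of $a$, and $B1_{\{N=k\}}$ is $\cG_k$-measurable for $A^4\le k\le a^2$. Constants, $Y_0$ and $U$ are boundary terms.

\begin{lemma}\label{l:df}
Let $B$ be a boundary term, and let $T=(S_N+B)/\sqrt{V_t}+O_*(N^{-1})$ on $G$. Then, uniformly in $|x|\le\log a$,
\[
P[T\le x]\approx\Phi(x)+\rho\Big\{\frac\kappa6(2x^2+1)+\frac\gamma2\Big\}\phi(x)
+E_G\big[N^{-1/2}(B-\half U)f_x'(Z)\big].
\]
\end{lemma}
\begin{proof}
By (\ref{V}), on $G$ and outside a negligible event, $\{T\le x\}$ lies between the events $\{\Lambda_\pm\le x\}$, where
\[
\Lambda_\pm=Z+N^{-1/2}(B-\half xW)\pm CA^{c_0}N^{-1}.
\]
Let $\Lambda$ be either of these variables. On $\{N=k\}$, it is the sum of a $\cG_k$-measurable variable and $\sum_{i=1}^j(Y_i/\sqrt k-xQ_i/(2k))$. So its conditional characteristic function has modulus
\[
\Pi_k(\lambda)=\prod_{i=1}^j\big|\varphi\big(\tau_i;\lambda/\sqrt k,-\lambda x/(2k)\big)\big| .
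\]
Since $|x|/\sqrt k$ is small, [B3] gives $E\Pi_k(\lambda)\le\exp\{-\cc(\lambda^2\wedge k)/6\}$.

We use Esseen's inequality \cite[Chapter V]{Pe}. If $F$ is a distribution function and $F_1$ is a function of bounded variation with the same limits at $\pm\infty$ and a bounded derivative, then, for every $L>0$,
\[
\|F-F_1\|_\infty\le C\int_{-L}^L\frac{|\hat F(\lambda)-\hat F_1(\lambda)|}{|\lambda|}\,d\lambda+\frac{C\|F_1'\|_\infty}{L},
\]
where hats denote Fourier--Stieltjes transforms. Let $F$ be the conditional distribution function of $\Lambda$, let $F_1$ be its convolution with $AH(A\,\cdot)$, and take $L=a^2$. Then $\hat F=\hat F_1$ on $[-A,A]$, $\|F_1'\|_\infty\le CA$, and $F_1(x)=E[f_x(\Lambda)\,|\,\cG_k]$. Therefore
\[
\big|P[\Lambda\le x,\,N=k]-E[f_x(\Lambda);N=k]\big|\le Ce^{-\cc A^2/6}\log a+CAa^{-2}P[N=k].
\]
Summing over $k$ and expanding $f_x$ about $Z$, we find
\[
P[\{\Lambda\le x\}\cap G]\approx E_G\big[f_x(Z)+N^{-1/2}(B-\half xW)f_x'(Z)\big].
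\]
By Lemma \ref{l:smooth}(b), (c) and (\ref{fx}), the right side is
\[
\approx\Phi(x)+\rho\Big\{\frac{3\gamma+\kappa}6(1-x^2)+\frac{\gamma+\kappa}2x^2\Big\}\phi(x)
+E_G[N^{-1/2}(B-\half U)f_x'(Z)],
\]
which is the asserted expression.
\end{proof}

\subsection{The recent past}

\begin{lemma}\label{l:past}
There is a boundary term $\beta$ such that, on $G$,
\[
\tilde M_t=S_N+Y_0+\half U-\half\beta+O_*(N^{-1/2}),
\]
and $E_G[N^{-1/2}\beta f(Z)]\approx-\gamma\rho\,\cN[f]$ for every test function $f$.
\end{lemma}
\begin{proof}
For $A^4\le k\le a^2$, put $\ell=k^\delta$, $m=\lceil4\ell\rceil$ and $K_\ell(r)=\ell^{-1}K(r/\ell)$. Then $a^{4\delta^2}\le\ell\le A^2$ and $m\le k/2$. Outside a negligible event, simultaneously for all these $k$,
\begin{equation}\label{cover}
Q_k,\ Q_{k+1}\le\ell/4,\qquad Q_{k-m+1}+\dots+Q_k>3\ell .
\end{equation}

{\it Construction of $\beta$.} On $\{N=k\}$, (\ref{V}) gives $V_t^\delta/\ell=1+O_*(k^{-1/2})$. Also $V_t^\delta\le3\ell/2$ outside a negligible event. By (\ref{good}) and (\ref{cover}), $\sM(V_t-r)-M_t=O_*(1)$ uniformly in $0<r\le3\ell$. Since $\|K_{\ell'}-K_\ell\|_{L^1}\le C|\ell'/\ell-1|$, replacing the window $V_t^\delta$ by $\ell$ changes $\tilde M_t$ by $O_*(k^{-1/2})$.

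Consider first the cycles $1,\dots,m$. Let $\Sigma_i=Q_{i+1}+\dots+Q_m$, and let $\sM_i(y)=\sM(V_{R_{i-1}}+y)-M_{R_{i-1}}$ for $0<y<Q_i$. For $0\le q\le\ell/2$, define
\[
\beta_k(q)=\sum_{i=1}^mY_i\int_{\Sigma_i+q}^\infty K_\ell(r)\,dr
-\sum_{i=1}^{m-1}\int_0^{Q_i}\sM_i(y)K_\ell(\Sigma_i+Q_i+q-y)\,dy .
\]
This is a function of $\zeta_1,\dots,\zeta_m$. If the level $V_{R_m}+q-r$ lies in cycle $i$ at height $y$, then
$M_{R_m}-\sM(V_{R_m}+q-r)=Y_i+\dots+Y_m-\sM_i(y)$. Hence, when $Q_m\le\ell/2$ and $\Sigma_0>2\ell$,
\[
\beta_k(q)=M_{R_m}-\int\sM(V_{R_m}+q-r)K_\ell(r)\,dr .
\]
On $\{N=k\}$, let $\beta$ be $\beta_k(q)$ evaluated at $\zeta_{k-m+1},\dots,\zeta_k$ and at $q=(V_t-V_{R_k})\wedge(\ell/2)$. It is a boundary term, and the first assertion follows from (\ref{taper}) and (\ref{cover}).

{\it The mean of $\beta_k(q)$.} The first sum has mean zero, because $Y_i$ is independent of $\Sigma_i$. In the second, $\Sigma_{i+1}$ is independent of $(\sM_i,Q_i,Q_{i+1})$. Thus
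\begin{equation}\label{Ebeta}
E\beta_k(q)=-E\int_0^{Q_1}\sM_1(y)\Psi(Q_1+Q_2+q-y)\,dy,
\end{equation}
where $\Psi(r)=\sum_{i=0}^{m-2}EK_\ell(r+\Theta_i)$ and $\Theta_i=Q_1+\dots+Q_i$. Clearly $\Psi^{(n)}=O(\ell^{-n})$ uniformly.

We claim that $\Psi=1+O(\ell^{-p})$ on $[0,\ell]$ for every $p$. Let $F(r)=\int_{-\infty}^rK_\ell$. For $r\le\ell$ and $n\ge0$,
\[
EF^{(n)}(r+\Theta_{m-1})-F^{(n)}(r)=1_{\{n=0\}}+O(\ell^{-p}),
\]
since $P[\Theta_{m-1}\le2\ell]=O(\ell^{-p})$. Write the left side as a telescoping sum over the $m-1$ steps, and apply Taylor's formula to each step. As $EQ=1$, this gives
\[
\Psi^{(n)}(r)+\sum_{i=2}^p\frac{EQ^i}{i!}\Psi^{(n+i-1)}(r)=1_{\{n=0\}}+O(\ell^{-p}).
\]
We already know that $\Psi^{(n)}=O(\ell^{-p})$ for $n\ge p$, and downward induction on $n$ proves the claim.

Now $P[Q_1+Q_2>\ell/2]=O(\ell^{-p})$ for every $p$. A change of variables gives $E\int_0^{Q_1}\sM_1(y)\,dy=\gamma$. So (\ref{Ebeta}) shows that $E\beta_k(q)=-\gamma+O(a^{-1})$, uniformly in $k$ and $q$.

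{\it Averaging.} Split the last $m\lfloor k/m\rfloor$ of $\zeta_1,\dots,\zeta_k$ into consecutive blocks of length $m$. Let $\bar\beta_k(q)$ be the average of $\beta_k(q)$ over these blocks. By exchangeability, $\beta$ may be replaced in $E[\beta f(Z);N=k]$ by $\bar\beta_k$ at the same random $q$. The blocks are independent, $\|\beta_k(q)\|_p\le C_pm$, and $\|\beta_k'(q)\|_p\le C_pm/\ell$. Bound the supremum over $q$ by the value at $0$ plus the integral of the absolute derivative. Rosenthal's inequality then gives
\[
\Big\|\sup_{0\le q\le\ell/2}|\bar\beta_k(q)-E\beta_k(q)|\Big\|_p\le C_pm^{3/2}k^{-1/2}.
\]
Hence $\bar\beta_k(q)=-\gamma+O_*(k^{-1/2})$ simultaneously in $k$ and $q$. Lemma \ref{l:smooth}(a) completes the proof.
\end{proof}

\subsection{Conclusion}

In each supremum over $x$ it is enough to consider $|x|\le\log a$. Indeed, distribution functions are monotone, and the approximating functions are $\approx0$ for $x\le-\log a$ and $\approx1$ for $x\ge\log a$.

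\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:past}, Lemma \ref{l:df} applies to $T_t$ with $B=Y_0+\half U-\half\beta$. By Lemmas \ref{l:smooth}(a) and \ref{l:past} and by (\ref{fx}),
\[
E_G[N^{-1/2}(B-\half U)f_x'(Z)]\approx\half\gamma\rho\,\cN[f_x']\approx-\half\gamma\rho\,\phi(x).
\]
This cancels the term $\gamma/2$ of Lemma \ref{l:df}, and (a) follows from (\ref{rho}). By (\ref{V}), Lemma \ref{l:df} also applies to $T_t+\hat\kappa_t(2x^2+1)/6$, with the constant $\kappa(2x^2+1)/6$ added to $B$. By Lemma \ref{l:smooth}(a), this constant cancels the remaining correction. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:raw}]
Apply Lemma \ref{l:df} with $B=Y_0+\omega U$. The contribution of $Y_0$ is $\approx0$. By (\ref{UY}), and by conditioning on $\zeta_0,\dots,\zeta_k$ on $\{N=k\}$,
\[
E_G[N^{-1/2}Uf_x'(Z)]=E_G[N^{-1/2}\alpha(t-R_N)f_x'(Z)].
\]
With $\bar\alpha$ in place of $\alpha(t-R_N)$, the right side is $\approx-\bar\alpha\rho\,\phi(x)$. Since $\alpha(t-R_k)$ is $\cG_k$-measurable, (a) will follow if $|E[f_x'(S_k/\sqrt k)\,|\,\cG_k]|\le C$ outside a negligible event, for $A^4\le k\le a^2$.

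By Fourier inversion, this conditional expectation is bounded by
\[
C\int_{|\lambda|\le2A}\prod_{i=1}^j|\varphi(\tau_i;\lambda/\sqrt k,0)|\,d\lambda .
\]
With $D$ as in Remark \ref{r:cramer}, choose a constant $d_0$ so that $d(\tau)=E[D^21_{\{|D|\le d_0\}}|\tau]$ has mean at least $\cc$. For $|\lambda|\le2A$, we have $|\varphi(\tau_i;\lambda/\sqrt k,0)|^2\le1-\lambda^2d(\tau_i)/(3k)$. By Hoeffding's inequality, $\sum_{i=1}^jd(\tau_i)\ge\cc k/6$ outside a negligible event. So the integral is bounded, and (a) is proved.

Under the assumptions of (b), $\alpha(\cdot)$ is bounded and $a\to\infty$. Also $t-R_N\to\infty$ in probability, by the renewal theorem for infinite mean. H\"older's inequality and (\ref{neg}) with $r=3/4$ show that the expectation in (a) is $o(a^{-1/2})=o(\rho_t)$. Taking $c_0\delta<1/2$ gives (b).
\end{proof}

\section{Drift of a recurrent diffusion}\label{s:diff}

\subsection{Asymptotic expansion}

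Let $X$ solve (\ref{sde}) with $X_0=0$, $b_0\in C^1$, $g\in C^2$ and $g\not\equiv0$. Put
\[
b=b_0+\theta g,\qquad\mathfrak m(x)=\exp\Big(2\int_0^xb\Big),\qquad s(x)=\int_0^x\frac{dy}{\mathfrak m(y)} .
\]
Let $R_0=0$, and let $R_i$ be the first visit to $0$ after the first visit to $1$ following $R_{i-1}$. The score and the observed information are $M_t=\int_0^tg(X_r)\,dw_r$ and $V_t=\int_0^tg(X_r)^2dr$. We assume:

\begin{description}
\item[{[D]}] $X$ is recurrent, and $V_{R_1}$ has moments of all orders.
\end{description}

For a recurrent $X$, the moment condition holds if $\int(1+|s|)g^2\mathfrak m<\infty$, and in particular if $g$ has compact support. Indeed, Green's formula then bounds the expected increase of $V$ until $X$ hits a given point, uniformly in the starting point. Kac's moment formula \cite{FP} gives exponential moments.

The process $L_t=\int_0^tg(X_r)\{dX_r-b_0(X_r)dr\}=M_t+\theta V_t$ is observable, and the maximum likelihood estimator is $\hat\theta_t=L_t/V_t$. Define $\tilde L_t$ and $\tilde V_t$ by (\ref{taper}), with $L$ and $V$ in place of $M$ and with the same clock $V$. Put $\tilde\theta_t=\tilde L_t/\tilde V_t$.

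\begin{theorem}\label{t:diff}
Under {\rm[D]}, Conditions {\rm[B1]}, {\rm[B2]} and {\rm[B3]} hold, and
\[
\sup_x\Big|P\Big[\frac{\tilde V_t}{\sqrt{V_t}}(\tilde\theta_t-\theta)\le x\Big]-\Phi(x)\Big|\le Cv_t^{-1+c_0\delta}.
\]
If $g$ has compact support, there is a bounded interval outside which $b$ can be changed arbitrarily, subject to smoothness and recurrence, without affecting $C$.
\end{theorem}

\subsection{Proof}

By linearity the statistic equals $T_t$, and $\kappa=0$. Conditions [B1] and [B2] are clear, so only [B3] needs proof.

Let $h=-g'/2-gb$. It\^o's formula for a primitive of $g$ gives $Y=\int_0^\tau h(X_r)\,dr$. The function $h$ is not constant. Otherwise $EY=0$ would force $Y=0$, whereas $EY^2=EQ>0$. Let $\mathbf h=(h,g^2)$ if $h'$ and $(g^2)'$ are linearly independent, and $\mathbf h=h$ otherwise. Choose $l>1$ such that the components of $\mathbf h'$ are linearly independent on $[-l,l]$. Let $\mathsf E$ be the event that $\tau>1$ and that, during $[0,1]$, $X$ stays in $(-2l,2l)$ and visits both $-l$ and $l$. It has positive probability.

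Let $\xi=\int_0^1\mathbf h(X_r)\,dr$. We claim that the law of $(X_1,\xi)$ restricted to $\mathsf E$ is absolutely continuous. By Girsanov's theorem we may suppose that $X$ is a Wiener process, and we may cut off $\mathbf h$ outside $[-2l,2l]$. The Malliavin derivative of $(X_1,\xi)$ at time $r$ is $(1,\int_r^1\mathbf h'(X_u)du)$. On $\mathsf E$ its components are linearly independent functions of $r$, so the Malliavin matrix is invertible. By the Bouleau--Hirsch criterion \cite[Section 2.1]{Nu}, the law of a vector in $\mathbb D^{1,2}$, restricted to the set where this matrix is invertible, is absolutely continuous. This proves the claim.

On $\mathsf E$, the cycle ends at the first visit to $0$ after time $1$. By the Markov property,
\[
E\Big|E\big[e^{\ii\vartheta\cdot\int_0^\tau\mathbf h(X_r)dr}\,\big|\,\tau\big]\Big|
\le P[\mathsf E^c]+E\big|E[e^{\ii\vartheta\cdot\xi}1_{\mathsf E}\,|\,X_1]\big| .
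\]
The last term tends to zero as $|\vartheta|\to\infty$, by the Riemann--Lebesgue lemma. If $\mathbf h=(h,g^2)$, Remark \ref{r:cramer} gives [B3]. Otherwise $g^2=c_1h+c_2$ for some constants, so $\lambda Y+\mu Q=(\lambda+c_1\mu)Y+c_2\mu\tau$, and [B3] follows again.

If $g$ has compact support, take $l$ so large that $[-l,l]$ contains it. The estimates for [B2] and [B3] then involve $b$ only on $[-2l,2l]$. \qed

\subsection{Brownian behavior at infinity}

Suppose that $b_0$ and $g$ vanish outside $[-1,1]$. Define
\[
\mathcal I(\theta)=\frac{\int g^2\mathfrak m}{\mathfrak m(1)+\mathfrak m(-1)} .
\]

\begin{corollary}\label{c:bm}
We have $v_t\asymp t^{1/2}$, $\rho_t\asymp t^{-1/4}$ and, uniformly in $x$,
\[
P\big[\sqrt{V_t}(\hat\theta_t-\theta)\le x\big]=\Phi(x)+\frac{\rho_t}2\,\partial_\theta\log\mathcal I(\theta)\,\phi(x)+o(t^{-1/4}).
\]
\end{corollary}
\begin{proof}
Let $J$ be the number of passages of $|X|$ from $2$ down to $1$ in a cycle. During these passages $M$ is constant. Their durations are independent of the rest of the cycle and are independent copies of a Brownian passage time $\mathcal T$ over unit distance. So, given the rest of the cycle, $\tau$ has the law of $\tau'+J^2\mathcal T$, where the remaining duration $\tau'$ and the count $J$ have all moments. Consequently, $\sqrt r\,P[\tau>r\,|\,\text{rest}]$ tends to $\sqrt{2/\pi}\,J$ as $r\to\infty$, and it is bounded by $C(J+\sqrt{\tau'})$. It follows that $a\asymp t^{1/2}$ and $\alpha(r)\to\bar\alpha=E[YJ]/EJ$.

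By Girsanov's theorem, $E[YJ]=\partial_\theta EJ$ and $E[YQ]=\partial_\theta EQ$. The differentiation is justified by the exponential moments of $Q$. Green's formula and the exit probabilities give
\[
EQ=2s(1)\int g^2\mathfrak m,\qquad EJ=s(1)\{\mathfrak m(1)+\mathfrak m(-1)\}.
\]
Hence $\gamma-\bar\alpha=\partial_\theta\log(EQ/EJ)=\partial_\theta\log\mathcal I$. Apply Theorem \ref{t:raw}(b) with $\omega=1$.
\end{proof}

At $b=0$, the coefficient is
\[
\partial_\theta\log\mathcal I=\iint g(x)^2g(y)\,\mathrm{sgn}(x-y)\,dx\,dy\Big/\int g^2 .
\]
It is nonzero if, for example, $g$ consists of two disjoint positive bumps of the same symmetric shape and different heights. Then $\hat\theta_t$ has error of exact order $t^{-1/4}$, while $\tilde\theta_t$ has error $O(t^{-1/2+c_0\delta})$. The correction has the form of the one in Woodroofe's expansions for adaptive designs \cite{Wo}, which hold after averaging over $\theta$.

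\begin{remark}
The exponent $-1$ in Theorem \ref{t:main} is sharp. Take $b=0$ and $g$ supported in $[\half,1]$. Then $P[V_t=0]\ge P[\sup_{r\le t}w_r<\half]\asymp v_t^{-1}$. Every function of the path of $M$ on $[0,t]$ therefore has an atom of at least this size. Its distribution function cannot be approximated by a continuous function within $o(v_t^{-1})$.
\end{remark}

\section{Harris recurrent chains}\label{s:harris}

\subsection{Martingale functionals}

Let $X_k$ take values in a standard Borel space. Suppose that the conditional law of $(X_k,d_k)$ given the past is a fixed kernel evaluated at $X_{k-1}$, and that the real variable $d_k$ has conditional mean zero. Put $M_n=\sum_{k\le n}d_k$ and $V_n=\sum_{k\le n}d_k^2$.

\begin{description}
\item[{[H1]}] There is a set $\mathsf S$ that is visited infinitely often from every initial state. For some $n_0\ge1$, $\epsilon>0$, a probability $\nu$ and a probability kernel $\pi_x$ on $\R^2$,
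\[
P_x[X_{n_0}\in dy,\ (M_{n_0},V_{n_0})\in dz]\ge\epsilon\,\nu(dy)\,\pi_x(dz)\qquad(x\in\mathsf S).
\]
For some $\cc>0$, $|\hat\pi_x(\lambda,\mu)|^2\le1-\cc(\lambda^2\wedge1)$ for $x\in\mathsf S$ and $|\mu|\le\cc|\lambda|$.
\item[{[H2]}] With $\varsigma=\inf\{k\ge n_0:X_k\in\mathsf S\}$, $\sup_{x\in\mathsf S}E_x[V_\varsigma^p]<\infty$ for every $p$.
\end{description}

\begin{theorem}\label{t:harris}
Suppose that {\rm[H1]} and {\rm[H2]} hold and $X_0\sim\nu$. Then Theorems \ref{t:main} and \ref{t:raw} apply. The constant in Theorem \ref{t:main} depends on the chain only through $\epsilon$, $\cc$ and the bounds in {\rm[H2]}.
\end{theorem}
\begin{proof}
We use the splitting of Markov additive processes \cite{NN}. Whenever the chain is in $\mathsf S$ and no trial is in progress, start a trial of $n_0$ steps. At its end, declare success with probability equal to the density of $\epsilon\,\nu\otimes\pi_x$ with respect to the law of $(X_{n_0},M_{n_0},V_{n_0})$, using an independent coin. Add the coin to the filtration at that time. Then $M$ remains a martingale, and the ends $R_1,R_2,\dots$ of the successful trials are stopping times. Put $R_0=0$.

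Equivalently, each trial succeeds with probability $\epsilon$. In that case its total increment $z\sim\pi_x$ and its end state $y\sim\nu$ are drawn independently, and the intermediate steps are filled in with an auxiliary uniform variable. Let $\zeta_i$ consist of the path of $(X,d)$ in cycle $i$ up to the start of its successful trial, together with $z$ and the auxiliary variable. The state $y$ is the initial state in $\zeta_{i+1}$. This gives [B1].

Given all of $\zeta_1$ except $z$, the length $\tau$ is fixed and $(Y,Q)$ is a translate of $z$. This gives [B3]. Finally, by [H1] and [H2], the increase of $V$ from $X_0\sim\nu$ until the first visit to $\mathsf S$ has $p$th moment at most $\epsilon^{-1}\sup_{\mathsf S}E_xV_\varsigma^p$. The $j$th trial of a cycle takes place with probability $(1-\epsilon)^{j-1}$. Given that it does, the increase of $V$ from its start to the next visit to $\mathsf S$ after its end has moments bounded by [H2]. Minkowski's inequality gives [B2].
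\end{proof}

\begin{remark}
If $n_0=1$, the chain may also start at any point $x$ such that $d_1$ has all moments and $P(x,\cdot)\le C\nu P^j$ for some $j\ge1$, where $P$ is the transition kernel of $X$. Indeed, the chain started from $\nu$ regenerates after time $j$ within $j+1$ cycles. This gives [B1](ii) and the moments of $Q_0$.
\end{remark}

As an example, consider the regression
\[
y_k=\theta g(X_{k-1})+u_k,\qquad X_k=F(X_{k-1})+e_k,\qquad d_k=g(X_{k-1})u_k .
\]
The pairs $(u_k,e_k)$ are i.i.d.\ and centered, with a positive continuous joint density, and $u_k$ has all moments. The regressor may thus be correlated with past errors. Let $F$ be locally bounded and $X$ be Harris recurrent, and let $g\not\equiv0$ be continuous with compact support.

Take for $\mathsf S$ a compact interval on which $g\ne0$. Then [H1] holds with $n_0=1$, with $\nu$ uniform on $[0,1]$, and with $\pi_x$ the law of $(g(x)u,g(x)^2u^2)$ for $u$ uniform on $[0,1]$. Here and below we use that the Fourier transform of an absolutely continuous measure on a parabola vanishes at infinity, by van der Corput's lemma. From the support of $g$ the chain enters $\mathsf S$ in one step with probability bounded below, which gives [H2]. So Theorem \ref{t:main}(b) provides second-order accurate one-sided tests of $\theta$.

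For the local window $g=1_{[x_0-h,x_0+h]}$, we take $\mathsf S$ to be the window itself, and then $V_\varsigma=u_1^2$. With $F(x)=\varrho x$ and $X_0\sim\nu$, the bound holds with a single constant for all $0<h\le1$ and $0\le\varrho\le1$. It thus covers stationary, nearly integrated and integrated regressors at once.

\subsection{The mean of regeneration blocks}

Finally, consider the statistic of \cite{Fe}. Let $X$ be a null recurrent chain started in an atom, and let $\tau_i$ be the lengths of the excursions from the atom. Let $Y_i$ be the sum of a function $f(X_k)$ over the $i$th excursion, minus its expectation. Let $\mathsf T_t$ be Student's statistic formed from the completed blocks $Y_1,\dots,Y_N$, and let $\sigma^2=EY^2$.

\begin{corollary}
Suppose that $Y$ has all moments and that, with positive probability, its conditional law given $\tau$ has an absolutely continuous component. If $E[Y\,|\,\tau>s]\to\bar\alpha$, then, with $r_t=E[N^{-1/2};N\ge1]$ and uniformly in $x$,
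\[
P[\mathsf T_t\le x]=\Phi(x)+r_t\Big\{\frac{EY^3}{6\sigma^3}(2x^2+1)+\frac{\bar\alpha}{2\sigma}\Big\}\phi(x)+o(r_t).
\]
\end{corollary}
\begin{proof}
Let $M$ jump by $Y_i$ at time $R_{i-1}+\half$, in the filtration that reveals $(\tau_i,Y_i)$ at that time. Then $M$ is a martingale, $Q=Y^2$, $\gamma=0$ and $\kappa=EY^3/\sigma^2$. Conditions [B1] and [B2] are clear. Condition [B3] follows from the decay of Fourier transforms on the parabola and Remark \ref{r:cramer}. On $G$, we have $\mathsf T_t=T^0_t+O_*(N^{-1})$, so the proof of Theorem \ref{t:raw}(b) applies with $\omega=0$. By (\ref{rho}), $\rho_t\approx r_t/\sigma$.
\end{proof}

\begin{remark}
Discarding the unfinished block therefore leaves a bias of the same order as the skewness term whenever $\bar\alpha\ne0$.
\end{remark}

\begin{remark}
We have treated scalar studentized martingales with a regenerative structure. The results do not contain the high-frequency expansions of \cite{Y13}, where there is no regeneration. Vector parameters and regressors with long memory are not treated here.
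\end{remark}

\end{document}
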